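\documentclass[12pt,letterpaper,leqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathrsfs}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\No}{\mathbb{N}_0}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\Car}{\mathcal{C}}
\newcommand{\pair}[2]{\langle #1,#2 \rangle}
\newcommand{\ave}[1]{\langle #1 \rangle}

\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}

\title[The multi-parameter representation theorem]{A Short Proof of the Multi-parameter Representation Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof, for any number of parameters, of Ou's theorem that a multi-parameter singular integral satisfying the $T1$ conditions is an average of sums of dyadic shifts. In each entry of the Haar matrix, we subtract a constant from the larger Haar function and multiply it by a random cutoff of expectation one. The resulting entries are already the coefficients of the shifts. One estimate covers all relative positions of two cubes, and the $n$-parameter formula is a one-parameter formula applied $n$ times. No a priori boundedness is assumed.
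\end{abstract}

\maketitle

\section{Introduction}

Calder\'on--Zygmund operators of non-convolution type on product spaces, and the first $T1$ theorem for them, are due to Journ\'e \cite{Jo}. Their dyadic theory is more recent. Using the random grids of Nazarov, Treil and Volberg \cite{NTV}, Hyt\"onen \cite{Hy} wrote every one-parameter Calder\'on--Zygmund operator as an average of sums of dyadic shifts. Martikainen \cite{Ma} did the same in two parameters. Ou \cite{Ou} then found suitable hypotheses in $n$ parameters and obtained the representation theorem that is the subject of this note.

These proofs discard the bad cubes and sort the remaining pairs of cubes into separated, inside, equal and near ones. The sorting is done in every variable, so the number of cases grows exponentially with $n$. A more economical scheme was found by Grau de la Herr\'an and Hyt\"onen \cite{GH}, following Figiel \cite{Fi}, and was streamlined and extended to two parameters by Airta, Martikainen and Vuorinen \cite{AMV}; see also \cite{LMV,Hy2,FLM}. It pairs cubes of equal size and uses a simpler notion of goodness. It produces a different family of model operators, the modified shifts, which must be decomposed again to reach the usual shifts.

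The difficulty behind both schemes is that two cubes may be close to each other while their smallest common dyadic ancestor is huge. We deal with it by attaching to each cube $J$ a bounded random function $w_J$. It has expectation one, and it vanishes at the points that are much farther from $J$ in the dyadic sense than in the Euclidean sense. For $\ell(J)\le\ell(I)$ we make the replacement
\[
\pair{Th_I}{h_J}\quad\longrightarrow\quad
\big\langle T\big(w_J\,(h_I-\ave{h_I}_J)\big),h_J\big\rangle .
\]
On average, this changes the operator only by a paraproduct. The new entry has the size required of a shift coefficient wherever $I$ and $J$ lie. Since the replacement acts on the test functions and not on $T$, it can be made in one variable after another.

The closest earlier work is \cite{GH,AMV}. The events from which $w_J$ is built are the $k$-goodness events of \cite{GH}, and the device of freezing the small scales is taken from \cite[Section 2.1]{GH}, where it is credited to Hyt\"onen and Volberg. The telescoping sum below goes back to \cite{Fi,BCR}. The $L^2$ bounds for paraproducts and shifts are standard and are proved here for completeness. The contribution of this note is to use goodness as a multiplier inside the ordinary Haar expansion, which removes both the geometric cases and the modified shifts.

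Sections \ref{Assump} and \ref{remark} contain the hypotheses and their interpretation. The theorem is stated in section \ref{theorem} and proved in section \ref{proof}. Section \ref{compare} compares the argument with the earlier ones.

\section{The class of $n$-parameter singular integral operators}\label{Assump}

We work in $\R^{\vec d}=\R^{d_1}\times\cdots\times\R^{d_n}$, write $[n]=\{1,\dots,n\}$, and fix $0<\delta<1$. Implicit constants depend only on $\vec d$ and $\delta$. Pairings are bilinear, cubes are half-open, and dyadic grids are the shifted grids recalled in section \ref{theorem}. A cube $I$ has center $c_I$ and side length $\ell(I)$, and $\ave{f}_I$ is the average of $f$ over $I$. We write $h_I^0=|I|^{-1/2}\chi_I$, while $h_I$ denotes any of the cancellative Haar functions on $I$. For a rectangle $R=\prod R_s$, put $h_R=\otimes h_{R_s}$. Sums and sequences indexed by cubes tacitly run over the choices of Haar functions too.

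The \emph{step functions} of a grid are the finite linear combinations of indicators of its cubes. Let $\F_s$ be the space of step functions of the standard grid in $\R^{d_s}$, and let $\F=\F_1\otimes\cdots\otimes\F_n$. A cube is \emph{rational} if its indicator belongs to $\F_s$, and a grid is rational if all its cubes are.

Let $\pair{Tf}{g}$ be a bilinear form on $\F$. For $S\subset[n]$, the partial adjoint $T_S$ is obtained by interchanging $f_s$ and $g_s$, $s\in S$, in $\pair{T(\otimes f_s)}{\otimes g_s}$.

\subsection{Kernels}
Let $V\subset[n]$. A function $K(x,y)$ of $x,y\in\prod_{s\in V}\R^{d_s}$ is a \emph{$V$-kernel with constant $C$} if, for every $U\subset V$,
\begin{equation}\label{kernel}
\Big|\sum_{\Lambda\subset U}(-1)^{|\Lambda|}K(x^\Lambda,y)\Big|
\le C\prod_{s\in U}\frac{|x_s-x_s'|^\delta}{|x_s-y_s|^{d_s+\delta}}
\prod_{s\in V\setminus U}\frac1{|x_s-y_s|^{d_s}}
\end{equation}
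whenever $|x_s-x_s'|\le|x_s-y_s|/2$ for $s\in U$. Here $x^\Lambda$ is $x$ with $x_s$ replaced by $x_s'$ for $s\in\Lambda$. An $\emptyset$-kernel is a number of modulus at most $C$.

\subsection{Product BMO}
Let $P\subset[n]$, and fix a grid in each variable $s\in P$. For a sequence $b=(b_R)$ indexed by the dyadic rectangles in these variables, let $\|b\|_\Car$ be the least constant such that
\begin{equation}\label{carleson}
\sum_{R\in\mathcal R}|b_R|^2\le\|b\|_\Car^2\,\Big|\bigcup_{R\in\mathcal R}R\Big|
\end{equation}
for all finite families $\mathcal R$, and hence for all families. This is the usual product Carleson norm, often written as a supremum over open sets. If $P=\emptyset$, then $b$ is a number and $\|b\|_\Car=|b|$.

\subsection{Full kernel, partial kernel and BMO/WBP}
The three groups of hypotheses in \cite{Ou} can be written as one.

\begin{defn}\label{class}
We say that $T$ satisfies the \emph{$T1$ conditions} with constant $A$ if the following holds. Take any $S\subset[n]$, any partition $[n]=V\cup W\cup P$ into possibly empty sets, any product $I=\prod_{s\in W}I_s$ of rational cubes, and any rational grids in the variables of $P$. Then there are $V$-kernels $K_R$ with constants $C_R$ such that
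\[
\|(C_R)_R\|_\Car\le A\prod_{s\in W}|I_s|
\]
and
\begin{equation}\label{rep}
\pair{T_S(f_V\otimes\chi_I\otimes1)}{g_V\otimes\chi_I\otimes h_R}
=\iint K_R(x,y)f_V(y)g_V(x)\,dx\,dy
\end{equation}
whenever $f_V=\otimes_{s\in V}f_s$ and $g_V=\otimes_{s\in V}g_s$, with $f_s,g_s\in\F_s$ and $f_sg_s=0$.
\end{defn}

The case $V=[n]$ is the full kernel assumption of \cite[Section 2]{Ou}. The cases $\emptyset\ne V\ne[n]$ are contained in the partial kernel assumptions, with their WBP/BMO conditions on the constants. The case $V=\emptyset$, in which the right side of \eqref{rep} is the number $K_R$, is the BMO/WBP assumption. Ou imposes these conditions for all cubes and grids; we need only the rational ones.

\section{A remark on the meaning of the pairings}\label{remark}

As in \cite[Section 5]{Ou}, formula \eqref{rep} applies to disjoint cubes even if they touch. The integral converges absolutely, since disjoint cubes of equal size in $\R^d$ satisfy
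\begin{equation}\label{touch}
\int_Q\int_{Q'}\frac{dy\,dx}{|x-y|^d}
\lesssim\int_Q\Big(1+\log\frac{\ell(Q)}{\operatorname{dist}(x,\partial Q)}\Big)dx
\lesssim|Q|.
\end{equation}

A function $1$ that faces $h_J$ is understood as $\sum_Q\chi_Q$, summed over the cubes of the grid with side $\ell(J)/2$. The proof of Lemma \ref{test} shows, from the conditions with $P=\emptyset$ alone, that the resulting series converge absolutely. By dominated convergence in the kernel integrals, their sums are the values obtained in \cite[Section 3]{Ou} by writing $1=\chi_{3J}+\chi_{(3J)^c}$.

We shall use no continuity of $T$, and shall prove that the form on $\F$ extends boundedly to $L^2$. In \cite{Ou}, $T$ is first given as a continuous form on tensor products of $C_0^\infty$ functions, and its values on indicators are defined by an approximation that is left implicit. Some convention is needed to relate the two forms; compare \cite[Section 3]{Hy2}. We take the following one. If $f,g$ are indicators of products of cubes, then $\pair{Tf}{g}$ means the limit of $\pair{T(\rho*f)}{\rho'*g}$ as the supports of the mollifiers $\rho,\rho'$ shrink to the origin. A mollifier is any tensor product of nonnegative $C_0^\infty$ functions of integral one.

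With this convention, a bounded operator $\widetilde T$ that agrees with $T$ on $\F$ also agrees with it on smooth functions. To see this, put $L=T-\widetilde T$, let $f$ be the indicator of $[0,2^{-k})^{d_1+\dots+d_n}$ normalized in $L^1$, and consider
\[
\Phi(t,t')=\pair{L(f(\cdot-t))}{f(\cdot-t')}.
\]
Translates of mollifiers are mollifiers. Hence $\Phi$ is continuous and its defining limit is locally uniform in $(t,t')$. It vanishes at dyadic rational points, and therefore everywhere. Integrating the defining limit against smooth tensor products $\varphi(t)\psi(t')$ of compact support gives $\pair{L(\varphi*f)}{\psi*f}=0$. Letting $k\to\infty$ gives $\pair{L\varphi}{\psi}=0$. The convention is used nowhere else.

\section{The representation theorem}\label{theorem}

Let $\D^0$ be the standard dyadic grid of $\R^d$. A sequence of \emph{digits} $\omega=(\omega^\nu)_{\nu\in\Z}$ in $\{0,1\}^d$ determines the grid
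\[
\D^\omega=\Big\{I+\sum_{\nu:\,2^{-\nu}<\ell(I)}2^{-\nu}\omega^\nu:\ I\in\D^0\Big\}.
\]
We take such a grid $\D_s$ in each variable, with all digits independent and uniformly distributed. Then $\omega$ denotes the collection of all digits, and $\E$ the expectation.

For $i,j\in\No^n$, a \emph{dyadic shift} of complexity $(i,j)$ is an operator of norm at most one on $L^2(\R^{\vec d})$ of the form
\[
S^{ij}f=\sum_K\sum_{I,J}a_{IJK}\pair{f}{u_I}v_J,
\qquad |a_{IJK}|\le\frac{\sqrt{|I||J|}}{|K|}.
\]
Here $I,J\subset K$ are rectangles of $\D_1\times\dots\times\D_n$ with $\ell(I_s)=2^{-i_s}\ell(K_s)$ and $\ell(J_s)=2^{-j_s}\ell(K_s)$. The functions $u_I,v_J$ are tensor products of Haar functions on $I,J$, cancellative or not. As usual, the finite sum over their choices is suppressed.

\begin{thm}[Ou]\label{Repre}
Suppose that $T$ satisfies the $T1$ conditions with constant $A$. Then $T$ extends boundedly to $L^2(\R^{\vec d})$, and there are dyadic shifts $S^{ij}_\omega$ and a constant $C_T\lesssim A$ such that
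\[
\pair{Tf}{g}=C_T\,\E\sum_{i,j\in\No^n}
\Big(\prod_{s=1}^n2^{-\delta\max(i_s,j_s)}\Big)\pair{S^{ij}_\omega f}{g}
\]
for all $f,g\in L^2(\R^{\vec d})$. A noncancellative Haar function occurs in the $s$-th variable of $S^{ij}_\omega$ only if $(i_s,j_s)=(0,0)$.
\end{thm}

The statement in \cite{Ou} has $\delta/2$ in place of $\delta$. It follows by absorbing the surplus decay into the shifts. Since Definition \ref{class} is invariant under partial adjoints, we also recover the $T1$ theorem.

\begin{cor}
If $T$ satisfies the $T1$ conditions with constant $A$, then $\|T_S\|_{L^2\to L^2}\lesssim A$ for every $S\subset[n]$.
\end{cor}

\section{Proof of Theorem \ref{Repre}}\label{proof}

The first three subsections take place in a single space $\R^d$, with $\D=\D^\omega$, and do not involve $T$. Let $E_k$ be the operator of averaging over the cubes of $\D$ with side $2^{-k}$. These cubes depend only on the digits $\omega^\nu$ with $\nu>k$. We write $\E_{\le k}$ for the expectation over the other digits.

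\subsection{The random cutoff}

Let $J\in\D$, let $J^{(m)}$ be its $m$-th ancestor, and put
\[
r_J(y)=\ell(J)+|y-c_J|,\qquad \lambda_m=2^{m-1}+1.
\]
The concentric shells $\Gamma_2=\lambda_2J$ and $\Gamma_m=\lambda_mJ\setminus\lambda_{m-1}J$, $m\ge3$, partition $\R^d$. We keep a shell if it fits in the corresponding ancestor:
\[
w_J=2^d\sum_{m\ge2:\ \lambda_mJ\subset J^{(m)}}\chi_{\Gamma_m}.
\]
Thus $0\le w_J\le2^d$, and $w_J$ is constant on the cubes of $\D$ with side $\ell(J)$.

\begin{lem}\label{cutoff}
Let $\ell(J)=2^{-k}$.
\begin{enumerate}
\item[(a)] $\E_{\le k}\,w_J(y)=1$ for every $y$.
\item[(b)] If $J\subset L\in\D$, $y\notin L$ and $w_J(y)\ne0$, then $r_J(y)\ge\ell(L)/4$.
\end{enumerate}
\end{lem}

\begin{proof}
The digits $\omega^{k-m+1},\dots,\omega^k$ make the $2^{md}$ positions of $J$ in $J^{(m)}$ equally likely. The inclusion $\lambda_mJ\subset J^{(m)}$ says that $J\subset\frac12J^{(m)}$, which holds for $2^{(m-1)d}$ of them. This proves (a).

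In (b), $y\in\Gamma_m\subset J^{(m)}$ for some $m$. Hence $L\subsetneq J^{(m)}$, and $r_J(y)\ge2^{m-3}\ell(J)\ge\ell(L)/4$.
\end{proof}

\subsection{Test pairs}

A \emph{test pair} $p$, with \emph{size} $[p]$, is one of the following.
\begin{itemize}
\item A \emph{cube pair} $(\chi_Q,\chi_{Q'})$, where $Q,Q'\in\D$ have the same side length. Its size is $|Q|$.
\item A pair $(\phi,h_J)$ or $(h_J,\phi)$, where $\phi$ is bounded and constant on the cubes of $\D$ with side $\ell(J)/2$. Its size is
\end{itemize}
\begin{equation}\label{size}
[p]=|J|^{1/2}\int|\phi|\,\frac{\ell(J)^\delta}{r_J^{d+\delta}}
\ \lesssim\ |J|^{1/2}\|\phi\|_\infty .
\end{equation}

Suppose that a bilinear form $B$ on step functions satisfies $|B(p)|\le C[p]$ for all compactly supported test pairs. We extend it to all test pairs by
\begin{equation}\label{extend}
B(\phi,h_J)=\sum_{\ell(Q)=\ell(J)/2}\ave{\phi}_Q\,B(\chi_Q,h_J),
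\end{equation}
and symmetrically. The numbers $B(\chi_Q,h_J)$ are absolutely summable, and the bound $|B(p)|\le C[p]$ persists. In particular, $B(\cdot,h_J)$ commutes with uniformly convergent series and with expectations of uniformly bounded functions.

Let $\alpha=(u_\alpha,v_\alpha)$ run over all pairs of Haar functions of the three forms $(h_I,h_J)$, $(h_J^0,h_J)$ and $(h_I,h_I^0)$. To each of them we attach a test pair:
\begin{equation}\label{palpha}
p_\alpha=
\begin{cases}
\big(w_J(h_I-\ave{h_I}_J),\,h_J\big), & \alpha=(h_I,h_J),\ \ell(J)\le\ell(I),\\
\big(|J|^{-1/2},\,h_J\big), & \alpha=(h_J^0,h_J),\\
\big(h_I,\,w_I(h_J-\ave{h_J}_I)\big), & \alpha=(h_I,h_J),\ \ell(I)<\ell(J),\\
\big(h_I,\,|I|^{-1/2}\big), & \alpha=(h_I,h_I^0).
\end{cases}
\end{equation}
Here $|J|^{-1/2}$ and $|I|^{-1/2}$ are constant functions on $\R^d$.

\begin{lem}\label{decay}
Let $\alpha=(h_I,h_J)$, and let $K$ be the smallest cube of $\D$ containing $I$ and $J$. Then
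\[
[p_\alpha]\lesssim\frac{\sqrt{|I||J|}}{|K|}
\Big(\frac{\min(\ell(I),\ell(J))}{\ell(K)}\Big)^\delta .
\]
If no cube contains both, then $[p_\alpha]=0$.
\end{lem}

\begin{proof}
By symmetry, assume $\ell(J)\le\ell(I)$, and put $\phi=w_J(h_I-\ave{h_I}_J)$. The last assertion holds because $w_J$ vanishes outside the ancestors of $J$.

We claim that $r_J\ge\ell(K)/8$ wherever $\phi\ne0$. This is trivial if $K=J$. Otherwise, let $L$ be the child of $K$ that contains $J$. By minimality, $I$ equals $K$ or lies in another child, so $h_I$ is constant on $L$. Thus $\phi=0$ on $L$, and Lemma \ref{cutoff}(b) gives the claim. Consequently,
\[
[p_\alpha]\lesssim|J|^{1/2}\Big(\frac{\ell(J)}{\ell(K)}\Big)^\delta
\Big(\frac{\|h_I\|_1}{|K|}+|\ave{h_I}_J|\Big).
\]
Both terms in the last factor are at most $|I|^{1/2}/|K|$, because $\ave{h_I}_J=0$ unless $I=K$.
\end{proof}

\subsection{Averaging formula}

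Fix $N$ and the digits $\omega^\nu$ with $\nu>N$. As the other digits vary, the grids have the same cubes of side at most $2^{-N}$, and therefore the same step functions.

\begin{prop}\label{average}
Let $B$ be a bilinear form on these step functions, with $|B(p)|\le C[p]$ for the compactly supported test pairs of all these grids. If $f=E_Nf$ and $g=E_Ng$ are step functions, then
\[
B(f,g)=\E_{\le N}\sum_\alpha\pair{f}{u_\alpha}\pair{g}{v_\alpha}B(p_\alpha).
\]
Moreover, in each of the grids,
\begin{equation}\label{absolute}
\sum_\alpha|\pair{f}{u_\alpha}\pair{g}{v_\alpha}|\,[p_\alpha]\lesssim2^{Nd}\|f\|_1\|g\|_1 .
\end{equation}
\end{prop}

\begin{proof}
Let $\Sigma_k$ be the part of the sum in which the smaller of the two cubes has side $2^{-k}$. Its terms vanish if $k\ge N$. For $\ell(J)=2^{-k}$ we have
\[
|\ave{f}_J|+\sum_{\ell(I)\ge2^{-k}}|\pair{f}{h_I}|\,\|h_I\|_\infty\lesssim2^{kd}\|f\|_1,
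\]
and also $\sum_{\ell(J)=2^{-k}}|\pair{g}{h_J}|\,|J|^{1/2}\lesssim\|g\|_1$. The same holds with $f$ and $g$ interchanged. By \eqref{size}, the terms of $\Sigma_k$ contribute $\lesssim2^{kd}\|f\|_1\|g\|_1$ to the left side of \eqref{absolute}. Summing over $k<N$ proves \eqref{absolute}.

The series $\sum_{\ell(I)\ge2^{-k}}\pair{f}{h_I}h_I$ converges uniformly to $E_{k+1}f$. Hence the terms of $\Sigma_k$ from the first two lines of \eqref{palpha} add up to the finite sum
\[
\sum_{\ell(J)=2^{-k}}\pair{g}{h_J}\,
B\big(\ave{f}_J+w_J(E_{k+1}f-\ave{f}_J),\,h_J\big).
\]
Here only $w_J$ depends on the digits with $\nu\le k$. By Lemma \ref{cutoff}(a), applying $\E_{\le k}$ gives $B(E_{k+1}f,E_{k+1}g-E_kg)$. In the same way, the last two lines of \eqref{palpha} give $B(E_{k+1}f-E_kf,E_kg)$. Therefore
\[
\E_{\le k}\Sigma_k=B(E_{k+1}f,E_{k+1}g)-B(E_kf,E_kg).
\]
Apply $\E_{\le N}$ and sum over $k<N$. The sum telescopes to $B(f,g)$, since the bound for cube pairs gives $|B(E_kf,E_kg)|\le C2^{kd}\|f\|_1\|g\|_1\to0$ as $k\to-\infty$.
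\end{proof}

\subsection{The operator on test pairs}

We return to $n$ parameters. For pairs $p_s=(\phi_s,\psi_s)$, write
\[
T(p_1,\dots,p_n)=\pair{T(\phi_1\otimes\dots\otimes\phi_n)}{\psi_1\otimes\dots\otimes\psi_n}.
\]
Test pairs without compact support are expanded as in \eqref{extend} in each variable. The next lemma is the only place where the hypotheses on $T$ are used.

\begin{lem}\label{test}
Fix rational grids, a set $P\subset[n]$, and test pairs $p_s$ for $s\notin P$. For each $s\in P$, let $\pi_s(J)$ be either $(1,h_J)$ for all $J\in\D_s$, or $(h_J,1)$ for all $J\in\D_s$. Then
\begin{equation}\label{testbound}
\Big\|\Big(T\big((p_s)_{s\notin P},(\pi_s(R_s))_{s\in P}\big)\Big)_R\Big\|_\Car
\lesssim A\prod_{s\notin P}[p_s].
\end{equation}
In particular, $|T(p_1,\dots,p_n)|\lesssim A\prod_s[p_s]$ for all test pairs.
\end{lem}

\begin{proof}
Call $(\chi_Q,h_J)$ or $(h_J,\chi_Q)$, where $\ell(Q)=\ell(J)/2$, a \emph{far pair} if $\operatorname{dist}(Q,J)\ge\operatorname{diam}J$. Suppose first that each $p_s$ is a cube pair or a far pair. Let $W$ consist of the indices with $p_s$ of the form $(\chi_Q,\chi_Q)$, let $V=[n]\setminus(W\cup P)$, and let $U\subset V$ consist of the indices of the far pairs. Pass to the partial adjoint that puts all the Haar functions on the right. The $R$-th term of our sequence is then given by \eqref{rep}.

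Since $\int h_{J_s}=0$ for $s\in U$, we may replace $K_R$ by the alternating sum in \eqref{kernel}, with $x_s'=c_{J_s}$. On the domain of integration, $|x_s-c_{J_s}|\le|x_s-y_s|/2$ and $r_{J_s}(y_s)\le3|x_s-y_s|$ for $s\in U$. So \eqref{kernel} bounds the integral by $C_R$ times a product of integrals, one for each $s\in V$. The $s$-th of these is $\lesssim[p_s]$, by \eqref{size} if $s\in U$ and by \eqref{touch} otherwise. As $\|(C_R)\|_\Car\le A\prod_{s\in W}[p_s]$, we obtain \eqref{testbound}.

If $(\chi_Q,h_J)$ is not far, split $h_J$ over the children of $J$. This gives boundedly many cube pairs with coefficients $\pm|J|^{-1/2}$. Moreover, $|J|^{-1/2}|Q|\lesssim[(\chi_Q,h_J)]$, since $r_J\lesssim\ell(J)$ on $Q$. Thus \eqref{extend} expands every test pair $p$ into cube pairs and far pairs $e$, with coefficients $c_e$ satisfying
\[
\sum_e|c_e|\,[e]\lesssim[p].
\]
The estimate already proved, with $P=\emptyset$, now shows that the multiple series defining $T(p_1,\dots,p_n)$ converges absolutely. The triangle inequality for $\|\cdot\|_\Car$ then gives \eqref{testbound} in general.
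\end{proof}

\subsection{The dyadic shifts}

We need the standard bound for mixed paraproducts. Its proof combines the hybrid square and maximal functions of \cite{MPTT} with the duality argument of \cite{CF}. Below, $M$ is the dyadic strong maximal operator in the relevant variables. It is bounded on $L^2$ by Doob's inequality, applied in each variable.

\begin{lem}\label{para}
Split $P$ into two sets, and write $R=R'\times R''$ accordingly. For $L^2$ functions $f,g$ of the variables in $P$, put
\[
c_R=|R|^{-1/2}\big|\pair{f}{h^0_{R'}\otimes h_{R''}}\pair{g}{h_{R'}\otimes h^0_{R''}}\big|.
\]
Then $\sum_R|b_R|c_R\lesssim\|b\|_\Car\|f\|_2\|g\|_2$.
\end{lem}

\begin{proof}
The case $P=\emptyset$ is trivial. Otherwise, let $\sigma=(\sum_Rc_R^2\chi_R/|R|)^{1/2}$. Then
\[
\sigma^2\le\Big(\sum_{R''}\big(M\pair{f}{h_{R''}}\big)^2\otimes\frac{\chi_{R''}}{|R''|}\Big)
\Big(\sum_{R'}\frac{\chi_{R'}}{|R'|}\otimes\big(M\pair{g}{h_{R'}}\big)^2\Big),
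\]
so $\|\sigma\|_1\lesssim\|f\|_2\|g\|_2$ by the Cauchy--Schwarz and Bessel inequalities.

Put $\Omega_k=\{\sigma>2^k\}$. Each $R$ with $c_R\ne0$ belongs to one of the families
\[
\mathcal R_k=\{R:\ |R\cap\Omega_k|>|R|/2\ge|R\cap\Omega_{k+1}|\},\qquad k\in\Z.
\]
The union $G_k$ of $\mathcal R_k$ lies in $\{M\chi_{\Omega_k}>1/2\}$. Hence $|G_k|\lesssim|\Omega_k|$, and
\[
\sum_{R\in\mathcal R_k}c_R^2\le2\int_{G_k\setminus\Omega_{k+1}}\sigma^2\lesssim4^k|\Omega_k|.
\]
By Cauchy--Schwarz and \eqref{carleson}, $\sum_R|b_R|c_R\lesssim\|b\|_\Car\sum_k2^k|\Omega_k|\lesssim\|b\|_\Car\|\sigma\|_1$.
\end{proof}

Now let $\alpha=(\alpha_1,\dots,\alpha_n)$, with each $\alpha_s$ as in \eqref{palpha}, and put
\[
u_\alpha=\otimes_su_{\alpha_s},\qquad v_\alpha=\otimes_sv_{\alpha_s},\qquad
a_\alpha=T(p_{\alpha_1},\dots,p_{\alpha_n}).
\]
Let $I_s,J_s$ be the cubes of $u_{\alpha_s},v_{\alpha_s}$, and let $K_s$ be the smallest dyadic cube containing both. If some $K_s$ does not exist, then $a_\alpha=0$ and we omit $\alpha$. The complexity $(i,j)$ of $\alpha$ is defined by $\ell(K_s)=2^{i_s}\ell(I_s)=2^{j_s}\ell(J_s)$. If $\alpha_s$ contains a noncancellative function, then $I_s=J_s=K_s$, so $(i_s,j_s)=(0,0)$. Set
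\[
T^{ij}_\omega f=\sum_{\alpha\text{ of complexity }(i,j)}a_\alpha\pair{f}{u_\alpha}v_\alpha,
\qquad \varepsilon_{ij}=\prod_{s=1}^n2^{-\delta\max(i_s,j_s)} .
\]

\begin{prop}\label{shift}
There is a constant $C_T\lesssim A$ such that, in any grids where \eqref{testbound} holds, $T^{ij}_\omega=C_T\varepsilon_{ij}S^{ij}_\omega$ for a dyadic shift $S^{ij}_\omega$. The series for $\pair{T^{ij}_\omega f}{g}$ converges absolutely for $f,g\in L^2$.
\end{prop}

\begin{proof}
The argument is the usual one; compare \cite{Ma,Ou}. At the cost of a factor $3^n$, fix for each $s$ which of the three forms $\alpha_s$ has. Let $P$ be the set of variables that carry a noncancellative function. Write $I,J,K$ for the products of $I_s,J_s,K_s$ over $s\notin P$, and $R=\prod_{s\in P}K_s$. By \eqref{palpha}, \eqref{testbound} and Lemma \ref{decay},
\[
a_\alpha=|R|^{-1/2}b^{IJ}_R,\qquad
\|b^{IJ}\|_\Car\lesssim A\varepsilon_{ij}\frac{\sqrt{|I||J|}}{|K|}.
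\]
Since $|b_R|\le|R|^{1/2}\|b\|_\Car$, the coefficients have the required size.

Put $f_I=\pair{f}{h_I}$ and $g_J=\pair{g}{h_J}$, which are functions of the variables in $P$. Sum over $R$ by Lemma \ref{para}. For fixed $K$ and fixed complexity, $\sum_I|I|\lesssim|K|$ and $\sum_J|J|\lesssim|K|$. Hence
\begin{align*}
\sum_\alpha|a_\alpha\pair{f}{u_\alpha}\pair{g}{v_\alpha}|
&\lesssim A\varepsilon_{ij}\sum_K\sum_{I,J}\frac{\sqrt{|I||J|}}{|K|}\|f_I\|_2\|g_J\|_2\\
&\lesssim A\varepsilon_{ij}\sum_K\Big(\sum_I\|f_I\|_2^2\Big)^{1/2}\Big(\sum_J\|g_J\|_2^2\Big)^{1/2}\\
&\le A\varepsilon_{ij}\|f\|_2\|g\|_2.
\end{align*}
The last step uses Bessel's inequality and the fact that each of $I,J$ determines $K$.
\end{proof}

Since $\sum_{i,j}\varepsilon_{ij}<\infty$, the operator $T_\omega=\sum_{i,j}T^{ij}_\omega$ has norm $\lesssim A$ on $L^2$.

\subsection{Conclusion of the proof}

\subsubsection{Iterating the averaging formula}
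Fix $N$ and, in every variable, the digits with $\nu>N$. Suppose that $T$ is defined on the step functions of the resulting grids and satisfies \eqref{testbound} in all of them. Let $f=\otimes f_s$ and $g=\otimes g_s$, where $f_s,g_s$ are step functions constant on the cubes of side $2^{-N}$. For $s=1,\dots,n$ in turn, apply Proposition \ref{average} to
\[
B=T\big(p_{\alpha_1},\dots,p_{\alpha_{s-1}},\ \cdot\ ,(f_{s+1},g_{s+1}),\dots,(f_n,g_n)\big).
\]
Its hypothesis follows from \eqref{testbound} with $P=\emptyset$, because each $(f_t,g_t)$ expands into finitely many cube pairs of side $2^{-N}$. The same bound and \eqref{absolute} allow us to rearrange all sums and expectations. We obtain
\begin{equation}\label{finite}
\pair{Tf}{g}=\E_{\le N}\sum_\alpha a_\alpha\pair{f}{u_\alpha}\pair{g}{v_\alpha}
=\E_{\le N}\pair{T_\omega f}{g},
\end{equation}
where $\E_{\le N}$ now acts in all the variables. By bilinearity, \eqref{finite} holds for finite sums of such tensor products.

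\subsubsection{Boundedness}
Given $f,g\in\F$, take $N$ large and set all digits with $\nu>N$ equal to zero. The resulting grids are rational, so Lemma \ref{test} applies, and \eqref{finite} gives $|\pair{Tf}{g}|\lesssim A\|f\|_2\|g\|_2$. From now on, $T$ denotes the bounded extension.

\subsubsection{Arbitrary grids}
The extension satisfies \eqref{testbound} in all grids. Indeed, translation by $-\sum_{\nu>m}2^{-\nu}\omega^\nu$ carries the cubes of side at least $2^{-m}$ to cubes of a rational grid. For large $m$, it therefore carries any given test pair to a test pair of that grid, with the same size. Let $m\to\infty$. Translations are continuous in $L^2$, so the values of $T$ on compactly supported test pairs converge. By Lemma \ref{test} with $P=\emptyset$ and dominated convergence in \eqref{extend}, so do its values on all test pairs. Each inequality \eqref{carleson} involves finitely many rectangles, and thus passes to the limit.

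Hence $S^{ij}_\omega$ and $T_\omega$ are defined for every $\omega$. They are weakly measurable in $\omega$. Indeed, label the cubes by $\D^0$. The position of each cube is then continuous in $\omega$, and the relative position of two cubes depends on finitely many digits. So all the series above have measurable terms.

\subsubsection{The full expectation}
Let $f,g\in L^2$ have compact support, and let $E_N$ act in all the variables. The functions $E_Nf$ and $E_Ng$ depend only on the digits with $\nu>N$. Apply \eqref{finite} to them and integrate over these digits:
\[
\E\pair{TE_Nf}{E_Ng}=\E\pair{T_\omega E_Nf}{E_Ng}.
\]
For every $\omega$, we have $E_Nf\to f$ and $E_Ng\to g$ in $L^2$ as $N\to\infty$. Bounded convergence gives $\pair{Tf}{g}=\E\pair{T_\omega f}{g}$, and this extends to all $f,g\in L^2$ by density. Since $T_\omega=C_T\sum_{i,j}\varepsilon_{ij}S^{ij}_\omega$, Theorem \ref{Repre} is proved. \qed

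\section{Comparison to earlier proofs}\label{compare}

In \cite{Ma,Ou}, goodness is a condition on all large ancestors of a cube, and it depends on two auxiliary parameters. Each relative position of two cubes has its own estimate, and these estimates are combined across the variables. In \cite{Ou}, one such combination is written out for $n=3$, and it splits into eight terms. Here Lemma \ref{decay} treats all positions at once, and the variables meet the hypotheses only in Lemma \ref{test}, where the kernel bound factors.

The scheme of \cite{GH,AMV} already uses the telescoping sum and the events $J\subset\frac12J^{(m)}$, and it also gives the decay exponent $\delta$. It leads to operators built from the functions $h_I^0-h_J^0$. To deduce Theorem \ref{Repre} along that route, one introduces modified shifts and modified partial paraproducts, identifies them in the expansion of $T$, and splits each of them into standard model operators. This is carried out for two parameters in \cite{AMV}, and the representation in more parameters is outlined in \cite{LMV}. None of these three steps occurs above. Every shift coefficient, including those of the partial and full paraproducts, is a normalization of the single expression $T(p_{\alpha_1},\dots,p_{\alpha_n})$. Modified shifts remain the more efficient tool for kernels with only Dini-type regularity, which we have not considered.

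\end{document}
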